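\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dualramsey}{Dual Ramsey Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\BaDRT}{\mathsf{Baire\text{-}DRT}}
\newcommand{\ODRT}{\mathsf{ODRT}}
\newcommand{\CDRT}{\mathsf{CDRT}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\id}{\mathrm{id}}

\title{Short proofs of effectiveness results for the Dual Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dzhafarov, Flood, Solomon and Westrick showed that the Baire, open and combinatorial versions of the Dual Ramsey Theorem are equivalent over $\RCA$. We give a proof in which the usual fusion over coarsenings is replaced by an explicit partition, obtained by concatenating relabeled initial segments of one generic point.

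We also derive their two theorems on the strength of Borel codes from a single lemma about directed graphs. These proofs use neither effective transfinite recursion nor the existence of moduli for the transfinite jumps.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the role of topology in the Dual Ramsey Theorem. We write $(\omega)^k$ for the space of partitions of $\omega$ with $k$ blocks, and $(p)^k$ for the set of those obtained by merging blocks of a partition $p$.

\begin{dualramsey}[\cite{cs}, \cite{pv}]
Let $k$ be finite. If $(\omega)^k$ is divided into finitely many sets with the property of Baire, then one of them contains $(p)^k$ for some $p\in(\omega)^\omega$.
\end{dualramsey}

The Borel case is due to Carlson and Simpson \cite{cs}, and the general case to Pr\"omel and Voigt \cite{pv}. Miller and Solomon \cite{ms} gave lower bounds on the strength of the version for open colorings. That version was proved in $\ACA^+$ by Angl\`es d'Auriac, Mignoty, Liu and Patey \cite{amlp}, and recently in $\ACA$, for each fixed $k$, by Liu and Patey \cite{lp}. Such bounds transfer to Baire colorings by the main theorem of Dzhafarov, Flood, Solomon and Westrick \cite{dfsw}. Our principal aim is a simpler proof of that theorem.

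\subsection{Reduction to colorings of finite strings}

The following is \cite[Theorem 1.1]{dfsw}. The three principles are defined in Section \ref{sec:baire}.

\begin{thm}\label{thm:main}
For all finite $k,\ell\geq 2$, $\RCA$ proves that $\BaDRT^k_\ell$, $\ODRT^k_\ell$ and $\CDRT^k_\ell$ are equivalent.
\end{thm}

The work lies in finding an infinite partition $y$ whose coarsenings avoid a given meager set and have their color decided by the time their last block begins. This plan comes from \cite{pv}, and we keep it. In the effective version \cite[Theorem 3.8]{dfsw}, and in the abstract version of Dobrinen and Mijares \cite{dm}, $y$ is built by fusion. At each stage one runs through the coarsenings of the current finite partition, extends each into a dense set, and lifts the extension back before treating the next. Vlitas \cite{vlitas}, in a related space, first chooses words that work after every prefix of a given length, as in the familiar description of comeager sets by matching on intervals (see \cite[Section 5]{blass}, and compare \cite[Chapter 5]{todorcevic}). He then inserts these words by a similar recursion over coarsenings.

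We dispense with that recursion. The Baire Category Theorem provides one point $g\in(\omega)^k$, and we take
\[
y=(r_0\circ w_0)\concat(r_1\circ w_1)\concat(r_2\circ w_2)\concat\cdots,
\]
where the $w_n$ are long initial segments of $g$ and the $r_n$ list all maps $k\to\omega$. A coarsening $x$ undoes the relabeling $r_n$ whenever $r_n$ is a right inverse of $x$. It has infinitely many right inverses, which takes care of the meager set. One of them is visible as soon as the last block of $x$ begins, which takes care of the color. The right inverse given by block minima already serves as the lifting map in \cite{dfsw, vlitas}. Our observation is that all relabelings can be written down blindly, in an order fixed in advance. The passage through reduced colorings of $(y)^k$ in \cite[Proposition 3.6]{dfsw} is also unnecessary.

\subsection{Coding into Borel colorings}

The second result announced in \cite{dfsw}, Theorem 1.2 there, is a lower bound for Borel colorings.

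\begin{thm}\label{thm:coding}
Let $k\geq3$ and let $\alpha>0$ be a computable ordinal. Some $2$-coloring of $(\omega)^k$ with a computable $\Delta^0_\alpha$ Borel code has the following property: all its infinite homogeneous partitions compute $\emptyset^{(\alpha-1)}$ when $\alpha$ is finite, and $\emptyset^{(\alpha)}$ when $\alpha$ is infinite.
\end{thm}

The original proof, written for successor $\alpha$, quotes Jockusch's theorem \cite{jockusch} that each transfinite jump has a self-modulus. It then produces Borel codes by effective transfinite recursion. In Section \ref{sec:borel} we instead present the jump as the kernel of a computable well-founded graph, and read both the codes and the decoding procedure off the graph. Limit ordinals need no separate argument. As in \cite{ms, dfsw}, the coloring forces homogeneous partitions to be sparse, and decoding from bounds on witnesses is the idea behind Jockusch's theorem.

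\subsection{Evaluation of Borel codes}

In Section \ref{sec:codes}, the same graph yields \cite[Theorem 1.5]{dfsw}.

\begin{thm}\label{thm:atr}
$\RCA$ proves that $\ATR$ holds if and only if every Borel code $B$ admits a point $x$ with $x\in B$ or $x\notin B$.
\end{thm}

This bypasses the formalization of effective transfinite recursion in \cite[Section 6.2]{dfsw}. Kernels are the classical sets of losing positions in games on graphs. Turning recursions into games goes back to Steel's reversal of clopen determinacy (see \cite[Section V.8]{sosa}), and Borel codes are treated as games in \cite{kmp}, for example.

Section \ref{sec:baire} contains the whole proof of Theorem \ref{thm:main} and is independent of the later sections. No result of \cite{dfsw} is assumed anywhere. We do not revisit its partial results on Borel colorings with $k=2$.

\section{Notation}

Our conventions agree with \cite{dfsw}. In second order arithmetic, $\omega$ means the set of all numbers of the model.

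A finite or infinite sequence of numbers is \emph{ordered} if each occurrence of a value $s+1$ comes after some occurrence of $s$. A concatenation of ordered strings is therefore ordered. Numbering blocks by their least elements identifies $(\omega)^k$, for $k\leq\omega$, with the set of ordered surjections $\omega\to k$. For finite $k$, let $(<\omega)^k$ be the set of finite ordered strings with range $k$. Such a string $\tau$ determines the basic clopen set $[\tau]=\{x\in(\omega)^k:\tau\prec x\}$.

If $x$ is a function and $\sigma$ is a sequence, then $x\circ\sigma$ results from applying $x$ to each entry of $\sigma$. Ordered surjections are closed under composition, and for $p\in(\omega)^\omega$ we have $(p)^k=\{z\circ p:z\in(\omega)^k\}$. We call $p$ \emph{homogeneous} for a coloring that is constant on $(p)^k$.

Let $\mu^x(i)$ be the first position at which $x$ takes the value $i$. For $x\in(\omega)^k$ with $k$ finite, $\mu^x$ is a map $k\to\omega$ with $x\circ\mu^x=\id_k$, and we put
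\[
x^\ast=x\restrict\mu^x(k-1)\in(<\omega)^{k-1}.
\]

\section{The Baire Dual Ramsey Theorem}\label{sec:baire}

\subsection{The three principles}

\begin{defn}[$\RCA$]
An \emph{open set} is coded by a set $U\subseteq\omega\times(<\omega)^k$. A string $\tau$ \emph{enters} $U$ if $\nu\preceq\tau$ for some $\langle t,\nu\rangle\in U$. We write $x\in U$ if an initial segment of $x$ enters $U$. The set $U$ is \emph{dense} if each string in $(<\omega)^k$ has an extension in $(<\omega)^k$ that enters $U$.
\end{defn}

Entering $U$ is a $\Sigma^0_1$ property, and it is inherited by extensions.

\begin{defn}[$\RCA$]
Fix $k,\ell\geq2$.
\begin{enumerate}
\item $\BaDRT^k_\ell$: Given disjoint open sets $O_i$ $(i<\ell)$ with dense union and dense open sets $D_m$ $(m\in\omega)$, there are $p\in(\omega)^\omega$ and $i<\ell$ with $(p)^k\subseteq O_i\cap\bigcap_mD_m$.
\item $\ODRT^k_\ell$: Given disjoint open sets $O_i$ $(i<\ell)$ covering $(\omega)^k$, there are $p\in(\omega)^\omega$ and $i<\ell$ with $(p)^k\subseteq O_i$.
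\item $\CDRT^k_\ell$: Given $c:(<\omega)^{k-1}\to\ell$, there are $p\in(\omega)^\omega$ and $i<\ell$ with $c(x^\ast)=i$ for all $x\in(p)^k$.
\end{enumerate}
\end{defn}

\subsection{Proof of the equivalence}

We use the Baire Category Theorem of $\RCA$ in the following form (compare \cite[Theorem II.5.8]{sosa}). Given a uniformly $\Sigma^0_1$ sequence of dense subsets of $(<\omega)^k$, each closed under extension, some $g\in(\omega)^k$ has an initial segment in every one of them. Indeed, start from $\langle0,\dots,k-1\rangle$ and at step $j$ search for a proper extension in the $j$th set.

\begin{lem}[$\RCA$]\label{lem:generic}
Let $U_0,U_1,\dots$ be dense open sets. There are $g\in(\omega)^k$ and $h:\omega\to\omega\setminus\{0\}$ such that $\sigma\concat(g\restrict h(|\sigma|))$ enters $U_m$ whenever $\sigma\in k^{<\omega}$ is ordered and $m\leq|\sigma|$.
\end{lem}

\begin{proof}
If $\sigma\in k^{<\omega}$ is ordered and $\tau\in(<\omega)^k$, then $\sigma\concat\tau\in(<\omega)^k$. Hence each set $\{\tau:\sigma\concat\tau\text{ enters }U_m\}$ is dense. Let $g$ have an initial segment in all of these sets, and let $t(\sigma,m)$ be the length of the first such segment found by search. Put $h(n)=1+\max\{t(\sigma,m):|\sigma|=n,\ m\leq n\}$.
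\end{proof}

\begin{prop}[$\RCA$]\label{prop:reduction}
Let $O_i$ $(i<\ell)$ be open sets with dense union, and let $D_m$ $(m\in\omega)$ be dense open sets. There are $y\in(\omega)^\omega$ and $c:(<\omega)^{k-1}\to\ell$ such that
\[
x\circ y\in O_{c(x^\ast)}\cap\bigcap_mD_m\qquad\text{for all }x\in(\omega)^k.
\]
\end{prop}

\begin{proof}
Take $g$ and $h$ from Lemma \ref{lem:generic} for $U_0=\bigcup_{i<\ell}O_i$ and $U_{m+1}=D_m$. List the maps $k\to\omega$ without repetition as $r_0,r_1,\dots$, in order of nondecreasing maximum value. Let $y=\bigcup_ny_n$, where $y_0$ is empty and
\[
y_{n+1}=y_n\concat\bigl(r_n\circ(g\restrict h(|y_n|))\bigr).
\]
The constant map with value $s$ contributes an $s$ to $y$ before any larger value can appear, so $y\in(\omega)^\omega$.

Let $x\in(\omega)^k$. If $x\circ r_n=\id_k$, then $x\circ y_{n+1}=(x\circ y_n)\concat(g\restrict h(|y_n|))$. Since $x\circ y_n$ is ordered and has length $|y_n|\geq n$, the lemma gives
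\begin{equation}\label{eq:key}
x\circ r_n=\id_k\quad\Longrightarrow\quad x\circ y_{n+1}\text{ enters each of }U_0,\dots,U_n.
\end{equation}
Every number $t$ is in the range of a right inverse of $x$: change the value of $\mu^x$ at $x(t)$ to $t$. So \eqref{eq:key} applies to arbitrarily large $n$, and $x\circ y\in\bigcap_mD_m$.

Now take the $n$ with $r_n=\mu^x$. No entry of $y_{n+1}$ exceeds $\max r_n=|x^\ast|$. Hence both $n$ and the string $x\circ y_{n+1}$ can be computed from $x\restrict(|x^\ast|+1)=x^\ast\concat(k-1)$, and so from $x^\ast$. By \eqref{eq:key}, this string enters some $O_i$. Let $c(x^\ast)$ be the first such $i$ found by search. Then $x\circ y\in O_{c(x^\ast)}$. The function $c$ is total, since any $\sigma\in(<\omega)^{k-1}$ equals $x^\ast$ for $x=\sigma\concat(k-1)\concat0^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An open cover has dense union, so $\ODRT^k_\ell$ follows from $\BaDRT^k_\ell$ with every $D_m=(\omega)^k$. Next, $\CDRT^k_\ell$ is $\ODRT^k_\ell$ for the sets
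\[
O_i=\{x:c(x^\ast)=i\}=\bigcup_{c(\sigma)=i}[\sigma\concat(k-1)].
\]
Finally, assume $\CDRT^k_\ell$. Given an instance of $\BaDRT^k_\ell$, take $y$ and $c$ from Proposition \ref{prop:reduction}, and let $p$ and $i$ solve $c$. Every member of $(p\circ y)^k$ is $x\circ y$ for some $x\in(p)^k$, and so lies in $O_i\cap\bigcap_mD_m$. Thus $p\circ y$ is a solution.
\end{proof}

The functions $g$, $h$, $y$ and $c$ were obtained from the given codes by primitive recursion and by searches shown to terminate. Both operations are available in $\RCA$ \cite[Section II.3]{sosa}, and the argument is unchanged if $k$ and $\ell$ are quantified inside that theory.

\section{The Borel Dual Ramsey Theorem for $k\geq3$}\label{sec:borel}

A \emph{Borel code} is a well-founded subtree of $\omega^{<\omega}$ together with a labeling. Interior nodes carry $\cup$ or $\cap$, and each leaf carries $\emptyset$, $(\omega)^k$, a basic clopen set or the complement of one. A single leaf is a $\Sigma^0_0$ code and a $\Pi^0_0$ code. For $\beta>0$, a $\Sigma^0_\beta$ code has root $\cup$, a $\Pi^0_\beta$ code has root $\cap$, and in both cases each immediate subtree is a $\Sigma^0_\gamma$ or $\Pi^0_\gamma$ code for some $\gamma<\beta$. Dualizing all labels of $B$ gives a code $\overline B$ for the complement. A $\Delta^0_\beta$ code for a set thus amounts to $\Sigma^0_\beta$ codes for the set and for its complement.

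To allow for empty unions and intersections, we tacitly give each $\cup$ node that we construct an extra leaf $\emptyset$, and each $\cap$ node an extra leaf $(\omega)^k$.

\subsection{Recursions and kernels}

\begin{defn}
A \emph{ranked graph} is a directed graph with a map $\rho$ from its vertices to a well order, such that $u\to v$ implies $\rho(v)<\rho(u)$. A \emph{kernel} is a set $K$ of vertices such that, for every vertex $u$,
\[
u\in K\iff\text{there is no }v\in K\text{ with }u\to v.
\]
\end{defn}

By induction on rank, a ranked graph has at most one kernel.

\begin{defn}
Let $L$ be a well order. The \emph{level} of a pair $q=\langle e,j\rangle\in\omega\times L$ is $j$. A \emph{recursion} along $L$ is an oracle machine $\Psi$ which, on input $q\in\omega\times L$, queries only pairs of lower level than $q$. A \emph{solution} is a set $Y\subseteq\omega\times L$ such that $q\in Y\iff\Psi^Y(q){\downarrow}$ for all $q\in\omega\times L$.
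\end{defn}

We associate a graph with each recursion. Its vertices are the pairs $(\eta,s)$, where $\eta$ is a finite partial function from $\omega\times L$ to $2$ and, whenever $\eta(q)=1$, the computation $\Psi^\eta(q)$ halts within $s$ steps with all its queries in the domain of $\eta$. Put $(\eta,s)\to(\theta,t)$ if, for some $q$,
\[
\eta(q)=0,\quad\theta(q)=1,\quad\text{and all other pairs in }\operatorname{dom}\theta\text{ have lower level than }q.
\]
The graph is ranked by $1+L$. The rank of $(\eta,s)$ is the highest level at which $\eta$ has a zero, or the new least element $0$ if $\eta$ has no zero. The graph and its ranking are computable from $L$ and $\Psi$. We write $z_q$ for the vertex $(\{q\mapsto0\},0)$.

\begin{lem}[$\ACA$]\label{lem:kernel}
Let $Y$ be a solution of a recursion, and call $(\eta,s)$ \emph{correct} if $\eta$ agrees with the characteristic function of $Y$. The correct vertices form a kernel $K$. In particular, $q\in Y\iff z_q\notin K$.
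\end{lem}

\begin{proof}
First, each $q\in Y$ has a correct vertex $(\theta,t)$ with $\theta(q)=1$ and the rest of $\operatorname{dom}\theta$ at lower levels. We show this by arithmetic transfinite induction on the level, which is available in $\ACA$ \cite[Lemma V.2.1]{sosa}. The computation $\Psi^Y(q)$ makes finitely many queries. Take the union of the functions given by the induction hypothesis for the queries in $Y$. Assign $0$ to the other queries and $1$ to $q$, and choose $t$ large enough.

No edge joins two correct vertices, since the ends of an edge disagree. Suppose that $(\eta,s)$ is incorrect, and let $q$ be an error of least level. If $\eta(q)=1$, then the halting computation $\Psi^\eta(q)$ receives only correct answers, so $q\in Y$ and $q$ is not an error. Therefore $\eta(q)=0$ and $q\in Y$. The first paragraph now gives an edge from $(\eta,s)$ to a correct vertex.
\end{proof}

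\subsection{The coloring}

For a vertex $u$ of a ranked graph, let $C_u$ be the tree of finite paths $u=u_0\to\dots\to u_n$. If $\rho(u_n)=0$, the path is a leaf, labeled $(\omega)^k$ for even $n$ and $\emptyset$ for odd $n$. Any other path is labeled $\cap$ for even $n$ and $\cup$ for odd $n$. Thus, when $\rho(u)>0$,
\[
C_u=\bigcap_{u\to v}\overline{C_v}.
\]
If $K$ is the kernel, induction on rank shows that $C_u$ is a $\Pi^0_{\rho(u)}$ code which represents $(\omega)^k$ when $u\in K$ and $\emptyset$ otherwise.

\begin{prop}\label{prop:coloring}
Let $k\geq3$ and $\alpha\geq2$. Suppose that a computable graph on $\omega$ is ranked by $\rho:\omega\to\alpha$, that $\rho^{-1}(0)$ is computable, and that $K$ is its kernel. Then there is a set $R\subseteq(\omega)^k$ with a computable $\Delta^0_\alpha$ code such that every $p\in(\omega)^\omega$ homogeneous for $R\cup\overline R$ computes $K$.
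\end{prop}

\begin{proof}
Put $x\in R$ if every $u<\mu^x(1)$ outside $K$ has an edge to some $v<\mu^x(2)$ in $K$. Then
\[
R=\bigcup_{\tau,F}\Bigl([\tau]\cap\bigcap_{u\in F,\ u\to v}\overline{C_v}\Bigr),
\qquad
\overline R=\bigcup_{\tau,u,v}\Bigl([\tau]\cap C_v\cap\bigcap_{w<\mu^\tau(2),\ u\to w}\overline{C_w}\Bigr).
\]
In both unions, $\tau$ ranges over $(<\omega)^k$. In the first, $F$ ranges over the subsets of $[0,\mu^\tau(2))$ such that every vertex below $\mu^\tau(1)$ is in $F$ or has an edge into $F$. The inner intersection says that $F\subseteq K$. In the second, $u<\mu^\tau(1)$ and $u\to v$. The term says that $v$ witnesses $u\notin K$, while no vertex below $\mu^\tau(2)$ does.

Read each parenthesis as a single $\cap$ node. In the first union it is a $\Pi^0_\beta$ code for $\beta=\max(\{1\}\cup\rho[F])<\alpha$, and in the second it is a $\Pi^0_{\rho(u)}$ code. The index sets are computable and the $C_v$ are uniformly computable. Hence both expressions are computable $\Sigma^0_\alpha$ codes.

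Let $p$ be homogeneous. For $0<i<j$, form $x_{i,j}\in(p)^k$ by keeping block $i$ and blocks $j,\dots,j+k-3$ of $p$, and merging the rest into block $0$. Its blocks $1$ and $2$ begin at $\mu^p(i)$ and $\mu^p(j)$. Every vertex outside $K$ has an edge into $K$, so $x_{1,j}\in R$ for large $j$. Therefore $(p)^k\subseteq R$. Since $u<\mu^p(u+1)$ and $x_{u+1,u+2}\in R$, we obtain
\[
u\in K\iff\text{there is no }v<\mu^p(u+2)\text{ with }u\to v\text{ and }v\in K.
\]
This is a recursive procedure for deciding $K$ with oracle $p$. On input $u$ it makes finitely many calls, all to vertices of lower rank. By induction on rank, it halts with the right answer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coding}]
For $\alpha=1$, use a constant coloring. Otherwise, fix a notation $a\in\kO$ for the ordinal $\delta$ with $1+\delta=\alpha$. Then $\delta=\alpha-1$ for finite $\alpha$ and $\delta=\alpha$ for infinite $\alpha$, so the set to be computed is Kleene's $H_a$. Here, as usual \cite{sacks},
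\[
H_1=\emptyset,\qquad H_{2^b}=H_b',\qquad H_{3\cdot5^d}=\{\langle i,j\rangle:i\in H_{\varphi_d(j)}\}.
\]
Let $L=\{b:b<_\kO a\}$. This is a c.e.\ linear order, which we regard as computable by enumerating it without repetition. Let $Y=\{\langle e,b\rangle:b\in L,\ e\in H_b'\}$.

For $b\leq_\kO a$, any question about $H_b$ can be answered, uniformly, with at most one query to $Y$ at a level below $b$: apply the third clause until the notation is $1$ or a successor. Hence $H_a\leq_TY$. Moreover, $Y$ is a solution of the recursion which, on input $\langle e,b\rangle$, simulates $\Phi_e^{H_b}(e)$ in this way.

The graph of this recursion is infinite and computable, so we may take its vertex set to be $\omega$. It is ranked by $1+L\cong\alpha$, and its vertices of rank $0$ form a computable set. Its kernel computes $Y$ by Lemma \ref{lem:kernel}. Proposition \ref{prop:coloring} gives the required coloring.
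\end{proof}

\section{Reverse math and evaluation maps}\label{sec:codes}

An \emph{evaluation map} for a Borel code $B$ at $x$ is a function $f:B\to2$ with the following properties. At a leaf, it records whether $x$ lies in the label. At a $\cup$ node or a $\cap$ node, it is respectively the maximum or the minimum of its values at the children. In second order arithmetic, ``$x\in B$ or $x\notin B$'' means that such a map exists.

We use two facts from \cite{sosa}. First, $\ATR$ proves that every Borel code has an evaluation map at every point (Lemma V.3.3). Second, $\ATR$ follows over $\ACA$ from the assertion that the Turing jump can be iterated along any well order, starting from any set (Theorem VIII.3.15). Up to coding, such a jump hierarchy is a solution of a recursion in which $\Psi$ has the starting set and the well order as fixed parameters.

\begin{proof}[Proof of Theorem \ref{thm:atr}]
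The first fact gives one direction. Conversely, assume that every code has an evaluation map at some point. We obtain $\ACA$ as in \cite{dfsw}. Given $d:\omega\to\omega$, consider the code $\bigcup_n\bigcup_mA_{n,m}$, where $A_{n,m}$ is $(\omega)^k$ if $d(m)=n$ and $\emptyset$ otherwise. The values of an evaluation map at the children of the root give the range of $d$.

By the second fact, it remains to solve an arbitrary recursion $\Psi$, with parameters, along a well order $L$. Form its graph $G$ and the code $\bigcup_uC_u$. This code is well-founded because ranks decrease along edges. Let $f$ be an evaluation map for it. For a path $\pi=(u_0,\dots,u_n)$ in $G$, put $f'(\pi)=f(\pi)$ if $n$ is even and $f'(\pi)=1-f(\pi)$ if $n$ is odd. The evaluation rules become
\[
f'(\pi)=1\iff f'(\pi\concat v)=0\text{ for all }v\text{ with }u_n\to v.
\]
By arithmetic transfinite induction on $\rho(u_n)$, the value $f'(\pi)$ depends only on $u_n$. The vertices of value $1$ therefore form a kernel $K$ of $G$.

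We claim that $Y=\{q:z_q\notin K\}$ is a solution. If not, let $j$ be the least level at which $q\in Y\iff\Psi^Y(q){\downarrow}$ fails. Let $Z$ be the set of $q$ of level at most $j$ with $\Psi^Y(q){\downarrow}$. Since $Z$ agrees with $Y$ below level $j$, it solves the recursion restricted to levels at most $j$. The graph $G_j$ of this restriction is an induced subgraph of $G$ which no edge leaves, so $K\cap G_j$ is its unique kernel. For $q$ of level $j$, Lemma \ref{lem:kernel} applied to $Z$ now gives
\[
q\in Y\iff z_q\notin K\iff q\in Z\iff\Psi^Y(q){\downarrow},
\]
contrary to the choice of $j$.
\end{proof}

\section{An Open Question}

Proposition \ref{prop:reduction} is uniform, but the solution $p\circ y$ is recovered with the help of $y$, and hence of the Baire code. For a Borel coloring, a Baire code need not be computable from the Borel code. Our method therefore does not address the following question from \cite{dfsw}.

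\begin{question}
For $n\geq2$, is the Dual Ramsey Theorem for $\Delta^0_n$ two-colorings of $(\omega)^2$ strongly Weihrauch equivalent to the pigeonhole principle for $\Delta^0_n$ two-colorings of $\omega$?
\end{question}

\end{document}
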